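\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname\hspace{0.5em}}
\makeatother

\title{ON THE FAILURE OF THE LOCAL TORELLI THEOREM\\
FOR PROJECTIVELY NORMAL CANONICAL VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}
\numberwithin{equation}{section}

\begin{abstract}
Consider the following conditions on a complex projective manifold $X$ of dimension $n$:
\begin{enumerate}
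\item[(i)] $K_X$ is very ample,
\item[(ii)] $q(X)=0$,
\item[(iii)] $X$ contains no rational curves,
\item[(iv)] the canonical embedding is projectively normal.
\end{enumerate}
We construct non-isotrivial families along which the Hodge structure of the entire
cohomology ring is constant. Their fibres satisfy (i), (iii), (iv) for every $n\geq3$,
all four conditions for every $n\geq5$, and, in a second series, (i)--(iii) for every
$n\geq3$. So the Infinitesimal Torelli criteria of Max Noether for curves and of Reider
for surfaces do not extend to arbitrary dimension, and under (i)--(iv) the fibres of the
period map can have arbitrarily large dimension.

The starting point is a bidouble cover of an abelian surface which moves while its three
intermediate double covers do not. Projective normality is obtained by passing to a bundle
of Klein quartics over it.
\end{abstract}

\section{Introduction}

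Let $X$ be a complex projective manifold of dimension $n$ with tangent bundle $\Theta_X$
and ample canonical bundle $K_X$. By Griffiths, \cite{G}, the differential of the period
map of weight $k$ is the cup-product
\begin{equation}\label{cp}
H^1(\Theta_X)\longrightarrow\bigoplus_{p+q=k}
\mathrm{Hom}\big(H^q(\Omega^p_X),H^{q+1}(\Omega_X^{p-1})\big).
\end{equation}
The Infinitesimal Torelli theorem is said to hold for $X$ if \eqref{cp} is injective for
$k=n$. For a curve the map is dual to $Sym^2H^0(K_X)\to H^0(2K_X)$. So the theorem holds
for non-hyperelliptic curves because, by Max Noether, their canonical embeddings are
projectively normal. In higher dimension it is known for many special constructions,
e.g.\ \cite{Gr}, \cite{Fl}, and it fails for various surfaces with a small canonical
system, see \cite{Ca}. The problem of finding a positivity condition on $K_X$ which implies
it goes back to Griffiths. Bauer and Catanese, \cite{BC}, ask specifically for a condition
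on the geometry of the canonical image.

The work on this problem has been mostly about surfaces. In \cite{BC} the period map of
weight $2$ has positive-dimensional fibres for certain surfaces with birational canonical
morphism. Garra and Zucconi, \cite{GZ}, obtained a nonzero kernel in weight $2$ for
irregular surfaces with very ample $K_X$ which are general in their moduli. Corvaja and
Zucconi, \cite{CZ}, showed that the surface of bitangents to a general quartic is regular,
has very ample canonical bundle and no rational curves, and violates the Infinitesimal
Torelli theorem. That surface is not quadratically normal. On the positive side, the main
theorem of Reider, \cite{R}, asserts injectivity for regular surfaces whose canonical
bundle is very ample and quadratically normal and which contain no rational normal curves
of degree $\leq p_g-1$. He also expresses the hope that his approach will be useful in
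dimension $\geq 3$.

These results single out normality of the canonical embedding as the natural candidate for
a general criterion. We test it against the following strong form of Reider's hypotheses:
\begin{equation}\label{cond}
\begin{array}{rl}
(i)& K_X \text{ is very ample},\\
(ii)& q(X)=h^1(\OO_X)=0,\\
(iii)& X \text{ contains no rational curves},\\
(iv)& Sym^kH^0(K_X)\to H^0(kK_X)\text{ is surjective for all } k\geq1.
\end{array}
\end{equation}

Call a smooth projective family $\{X_t\}$ over a smooth connected variety {\it effective}
if its Kodaira--Spencer map is injective at every point. We say that it has {\it constant
periods} if, in every weight, the Hodge filtration is flat for the Gauss--Manin connection.
Parallel transport then gives ring isomorphisms $H^*(X_s,\ZZ)\cong H^*(X_t,\ZZ)$ preserving
the Hodge decomposition and the canonical class.

\begin{thm}\label{main}
Let $m\geq1$ and $n\geq2m+1$. There is an effective family with constant periods, over a
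base of dimension $m$, whose fibres are $n$-folds subject to $(i)$, $(iii)$ and $(iv)$ in
\eqref{cond}. If $n\geq2m+3$, there is such a family whose fibres are subject to all the
conditions \eqref{cond}.
\end{thm}

In particular, for these varieties an $m$-dimensional subspace of $H^1(\Theta_X)$ lies in
the kernel of \eqref{cp} for all $k$ at once. The failure is not only infinitesimal: the
Hodge structure does not determine the variety even up to countably many choices. Without
$(iv)$ the dimension can be lowered.

\begin{thm}\label{va}
There is an effective one-parameter family with constant periods of surfaces subject to
$(i)$ and $(iii)$. For every $n\geq3$ there is such a family of $n$-folds subject to $(i)$,
$(ii)$ and $(iii)$.
\end{thm}

Unlike the failure for hyperelliptic curves, this one can occur on an open set of the
moduli space.

\begin{thm}\label{gen}
For every even $d\geq4$ there is a threefold $X$ subject to $(i)$, $(iii)$, $(iv)$, with
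$K_X^3=288d^2$ and $p_g=9d^2$, such that
\begin{enumerate}
\item[1)] the Kuranishi space of $X$ is smooth of dimension $6d-1$,
\item[2)] every small deformation of $X$ belongs to an effective one-parameter family with
constant periods.
\end{enumerate}
The assertions 1) and 2) also hold for a surface subject to $(i)$ and $(iii)$, with
$K^2=24d^2$ and $p_g=3d^2+1$.
\end{thm}

\medskip\noindent
{\bf Outline of the proof of Theorem \ref{main}.}

\smallskip\noindent
{\it Step 1.} Let $E$ be an elliptic curve. On $E\times E$ take three divisors
$D_1,D_2,D_3$ made of fibres of the two projections and of the sum map, and let $S$ be a
$(\ZZ/2)^2$-cover branched along them. Translating $D_3$ changes $S$. However, each
intermediate double cover is branched along only two of the $D_i$, and the motion of any
two of them is induced by a translation of $E\times E$. So these three double covers stay
the same, and together they carry all the cohomology of $S$.

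\smallskip\noindent
{\it Step 2.} The bundle $K_S$ is very ample but not quadratically normal. The defect
disappears after a twist: the multiplication
\[
H^0(K_S\otimes\alpha)\otimes H^0(K_S^k\otimes\beta)\longrightarrow
H^0(K_S^{k+1}\otimes\alpha\beta),\qquad \alpha,\beta\in\Pic^0(E\times E),
\]
can fail to be onto only if $k=1$ and $\alpha\beta$ is trivial on a component of some
$D_i$.

\smallskip\noindent
{\it Step 3.} A line bundle $\eta$ of order $7$ on $S$ and an automorphism of order $7$ of
the Klein quartic define a bundle of quartics over $S$. Its canonical ring is assembled
from the spaces $H^0(K_S^k\otimes\eta^j)$. For a suitable $\eta$ the only defective one is
$H^0(2K_S)$, and it does not occur, since the quartic has no invariant quadratic
differential. Finally, a symmetry of order $3$ shared by $S$ and the quartic is used to
remove the irregularity.

\medskip\noindent
{\bf Concluding remarks.}
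The ingredients of Step 1 are known from other contexts. Our surfaces are fibres of the
threefold with $\chi(\omega)=0$ of Ein and Lazarsfeld, \cite{EL}, and their \'etale double
covers $\widetilde S$ are the surfaces used by Dimca, Papadima and Suciu, \cite{DPS}, in
the study of K\"ahler groups. In \cite{BC} a free quotient of a product is used to discard
eigenspaces and so create a kernel of \eqref{cp}. Step 3 uses the same device to discard
the cokernel of a multiplication map.

The surfaces $S$ satisfy neither $(ii)$ nor $(iv)$, so they do not conflict with \cite{R},
and no result of \cite{R} is used here. We do not decide whether all four conditions
\eqref{cond} together suffice in dimensions $3$ and $4$. All our varieties have infinite
fundamental group, so the question for simply connected manifolds is also not settled here.

\medskip\noindent
{\bf Organization of the paper.}
In \S1 we construct the surfaces, and in \S2 we study their periods and deformations.
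\S3 contains Step 2. Theorems \ref{main} and \ref{gen} are proved in \S4, and
Theorem \ref{va} in \S5.

\section{The surfaces $S_t$}

Fix an elliptic curve $E$ and an even integer $d\geq4$. Throughout, $\{i,j,l\}=\{1,2,3\}$.
For each $i$ choose a line bundle $M_i$ of degree $d$ on $E$ and a section
$f_i\in H^0(M_i^2)$ with reduced zero divisor $B_i$. Let $C_i\to E$ be the double cover
$u_i^2=f_i$ and $\iota_i$ its involution. The genus of $C_i$ is $d+1$. Set
\[
T=E\setminus\{b_1+b_2+b_3\mid b_i\in B_i\},\qquad
A_t=\{(x_1,x_2,x_3)\in E^3\mid x_1+x_2+x_3=t\}.
\]
Any two of the projections $p_i:A_t\to E$ identify $A_t$ with $E\times E$. We keep the
notation $M_i,f_i$ for the pull-backs by $p_i$, and put
\[
D_i=p_i^*B_i,\qquad D=D_1+D_2+D_3,\qquad L_i=M_jM_l,\qquad N=M_1M_2M_3 .
\]
The bundles $L_i$ are very ample. For $t\in T$ we have
\begin{equation}\label{empty}
D_1\cap D_2\cap D_3=\emptyset ,
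\end{equation}
so $D$ has normal crossings.

Let $\widetilde S_t\subset C_1\times C_2\times C_3$ be the preimage of $A_t$. By
\eqref{empty}, at each of its points one of the covers $C_i\to E$ is \'etale. Hence the
$\widetilde S_t$ form a smooth family over $T$, on which
$\iota=\iota_1\iota_2\iota_3$ acts freely. They are connected, being branched double covers
of $C_1\times C_2$. Define
\[
S_t=\widetilde S_t/\langle\iota\rangle,\qquad t\in T .
\]
The map $\pi:S_t\to A_t$ is Galois with group
$\Gamma=\{1,\iota_1,\iota_2,\iota_3\}\cong(\ZZ/2)^2$. We drop the index $t$ when it is
fixed, and omit $\pi^*$ for elements of $\Pic^0(A)$.

For $I\subset\{1,2,3\}$ write $u_I=\prod_{i\in I}u_i$ and $M_I=\bigotimes_{i\in I}M_i$. The
direct image of $\OO_{\widetilde S}$ on $A$ is $\bigoplus_IM_I^{-1}u_I$. Therefore
\begin{equation}\label{piO}
\pi_*\OO_S=\OO_A\oplus L_1^{-1}\oplus L_2^{-1}\oplus L_3^{-1}.
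\end{equation}
The expression $\theta=dx_1\wedge dx_2/(u_1u_2u_3)$ identifies $K_{\widetilde S}$ with the
pull-back of $N$, and $\iota^*\theta=-\theta$. Taking invariants, we obtain for $k\geq1$
and $\alpha\in\Pic^0(A)$
\begin{equation}\label{dec}
H^0(S,K_S^k\otimes\alpha)=\bigoplus_{|I|\equiv k\ (\mathrm{mod}\ 2)}
H^0(A,N^kM_I^{-1}\alpha)\,u_I\theta^k .
\end{equation}
On the level of sheaves, $\pi_*K_S=\OO_A\oplus\LL$, where $\OO_A$ is the
$\Gamma$-invariant part and
\[
\LL=L_1\oplus L_2\oplus L_3
\]
is the sum of the other eigensheaves. Below, $\PP(\LL)$ is the bundle of one-dimensional
quotients.

\begin{pro}\label{surf}
1) The map $\pi^*\LL\to K_S$ is surjective and defines a closed embedding
$S\hookrightarrow\PP(\LL)$ over $A$. In particular, $K_S$ is very ample.

2) $S$ contains no rational curves, $K_S^2=24d^2$, $p_g(S)=3d^2+1$, and
$H^1(S,\CC)=H^1(A,\CC)$.
\end{pro}

\begin{proof}
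The map in 1) is given by $(u_1,u_2,u_3)$, so it is onto by \eqref{empty}. The open sets
$f_l\neq0$ cover $A$. Over $f_l\neq0$, after trivializing the line bundles locally, the
algebra $\pi_*\OO_S$ is generated by $u_i/u_l=u_iu_l/f_l$ and $u_j/u_l$. These are the
affine coordinates of the map $S\to\PP(\LL)$, which is thus a closed embedding. It pulls
$\OO(1)$ back to $K_S$, and $\OO(1)$ is very ample because $\LL$ is a direct sum of very
ample line bundles.

A map $\PP^1\to S$ lifts to $\widetilde S\subset C_1\times C_2\times C_3$, so it is
constant. We have $K_S^2=4(N\cdot N)=24d^2$. The remaining assertions follow from
\eqref{dec}, \eqref{piO} and $H^1(L_i^{-1})=0$.
\end{proof}

\section{Periods and deformations of $S_t$}

We need the constancy of periods for certain \'etale covers of $S_t$ as well.

\begin{pro}\label{const}
Let $\mathcal A\to E^3$ be an isogeny and $S'_t=S_t\times_{E^3}\mathcal A$. The family
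$\{S'_t\}_{t\in T}$ has constant periods. In particular, so does $\{S_t\}_{t\in T}$.
\end{pro}

\begin{proof}
The group $\Gamma$ acts on the family fibrewise. Every character of $\Gamma$ is trivial on
at least one $\iota_i$. So, for all $k$ and $p$,
\begin{equation}\label{sum}
F^pH^k(S'_t,\CC)=\sum_{i=1}^3F^pH^k(S'_t,\CC)^{\iota_i},
\end{equation}
and it is enough to show that each summand is flat. Pull-back is an isomorphism of (a priori
mixed) Hodge structures from $H^k(S'_t/\iota_i,\QQ)$ to $H^k(S'_t,\QQ)^{\iota_i}$. The
surface $S'_t/\iota_i$ is the fibre over $t$ of
\[
V_i\times_{E^3}\mathcal A\longrightarrow E^3\stackrel{+}{\longrightarrow}E,
\]
where
\[
V_i=(C_1\times C_2\times C_3)/\langle\iota,\iota_i\rangle
=E\times\big((C_j\times C_l)/\langle\iota_j\iota_l\rangle\big).
\]
The universal cover $\CC$ of $E$ acts on $V_i$ and on $E^3$ by translating the coordinate
$x_i$. This one-parameter group of translations lifts to $\mathcal A$, hence it acts on
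$V_i\times_{E^3}\mathcal A$, and it covers the translations of the base $E$. It therefore
trivializes the family $\{S'_t/\iota_i\}$ holomorphically over small discs. So parallel
transport on $H^k(S'_t,\CC)^{\iota_i}$ is induced by isomorphisms of the projective
varieties $S'_t/\iota_i$, and it preserves the Hodge filtration.
\end{proof}

\begin{pro}\label{KS}
1) The family $\{S_t\}_{t\in T}$ is effective.

2) $h^1(\Theta_S)=6d-1$, and the family obtained by varying the data $(E,B_1,B_2,B_3)$ has
surjective Kodaira--Spencer map.
\end{pro}

\begin{proof}
The decomposition of $\pi_*\Theta_S$ under $\Gamma$ is
\[
\pi_*\Theta_S=\Theta_A(-\log D)\oplus\bigoplus_{i=1}^3\Theta_A(-\log D_i)\otimes L_i^{-1},
\]
see \cite{Pa}, \S4. (For a local double cover $u^2=x$, the invariant vector fields are
spanned by $x\partial_x,\partial_y$ and the anti-invariant ones by
$u\partial_x,u\partial_y$.) Since $\Theta_A(-\log D_i)\cong\OO_A\oplus\OO_A(-D_i)$, the
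non-invariant summands are sums of duals of ample line bundles and have no $H^1$. Thus
$H^1(\Theta_S)=H^1(\Theta_A(-\log D))$. Under this identification the Kodaira--Spencer
class of a family of covers is that of the family of pairs $(A,D)$.

Denote by $\mathcal N_i$ the normal bundle of $D_i$. The exact sequence
$0\to\Theta_A(-\log D)\to\Theta_A\to\bigoplus\mathcal N_i\to0$ gives
\begin{equation}\label{les}
H^0(\Theta_A)\to\bigoplus_iH^0(\mathcal N_i)\stackrel{\partial}{\to}H^1(\Theta_S)\to
H^1(\Theta_A)\stackrel{r}{\to}\bigoplus_iH^1(\mathcal N_i).
\end{equation}
Identify all the $A_t$ with $E\times E$ by $(p_1,p_2)$. Then $D_1$ and $D_2$ are fixed and
$D_3$ is translated with $t$. The Kodaira--Spencer class is thus $\partial(0,0,\nu)$ with
$\nu\neq0$. A vector field on $A$ tangent to $D_1$ and $D_2$ is zero, so this class is
nonzero. This proves 1), and shows that the first map in \eqref{les} is injective.

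The divisor $D$ has $6d$ components, each with trivial normal bundle. So the image of
$\partial$ has dimension $6d-2$, and all of it is obtained by moving the points of the
$B_i$. On $H^1(\Theta_A)=H^0(\Theta_A)\otimes H^1(\OO_A)$, the component of $r$ given by a
fibre $F$ of $p_i$ is $dx_i\otimes r_i$, where the restriction
$r_i:H^1(\OO_A)\to H^1(\OO_F)$ has kernel $p_i^*H^1(\OO_E)$. The forms $dx_i$ are pairwise
independent, and so are the $r_i$. Hence the three tensors $dx_i\otimes r_i$ are linearly
independent and $\dim\ker r=1$. Varying the modulus of $E$ gives a class with nonzero image
in $H^1(\Theta_A)$, which must span $\ker r$. This proves 2).
\end{proof}

\section{Multiplication of twisted pluricanonical sections}

Let $F_i$ be the numerical class of a fibre of $p_i$, so that $F_i^2=0$ and $F_iF_j=1$. A
line bundle on $A$ has {\it type} $(a_1,a_2,a_3)$ if its class is $\sum a_iF_i$. Since $A$
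is an abelian surface, such a bundle is ample as soon as
\begin{equation}\label{ample}
a_1+a_2+a_3>0\quad\text{and}\quad a_1a_2+a_1a_3+a_2a_3>0,
\end{equation}
and it then has no higher cohomology.

\begin{lem}\label{multA}
Let $\alpha\in\Pic^0(A)$. Let $L$ be a line bundle of type $(a_1,a_2,a_3)$, where all the
entries are $\geq0$ and at least two are $\geq d$. Then, for each $i$, the multiplication
\[
H^0(L_i\alpha)\otimes H^0(L)\longrightarrow H^0(L_i\alpha\otimes L)
\]
is surjective.
\end{lem}

\begin{proof}
Let $P$ be a line bundle of positive even degree on $E$, let $s\in\{1,2,3\}$, and let $L'$
be a line bundle on $A$ such that the class $L'-2F_s$ is ample. We claim that
\begin{equation}\label{pencil}
H^0(E,P)\otimes H^0(L')\longrightarrow H^0(L'\otimes p_s^*P)
\end{equation}
is onto. If $\deg P=2$, this follows from the sequence $0\to P^{-1}\to\OO_E^2\to P\to0$ and
from $H^1(L'\otimes p_s^*P^{-1})=0$. In general, write $P$ as a product of bundles of
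degree $2$ and multiply by them one at a time. The hypothesis persists because $F_s$ is
nef.

We can write $L_i\alpha=p_j^*P_j\otimes p_l^*P_l$ with $\deg P_j=\deg P_l=d$, and we may
assume $a_l\geq d$. The class $L-2F_l$ has nonnegative entries, two of them positive, so it
is ample. Thus \eqref{pencil} applies to $P_l$ and $L$. To apply it next to $P_j$ and
$L\otimes p_l^*P_l$, we need
\[
a_iF_i+(a_j-2)F_j+(a_l+d)F_l
\]
to be ample. This is clear if $a_j\geq d$. Otherwise $a_i\geq d$, and the class is the sum
of a nef class and of $dF_i-2F_j+2dF_l$. The latter satisfies \eqref{ample}, since
$2d^2-6d>0$.
\end{proof}

Call $\delta\in\Pic^0(A)$ {\it nondegenerate} if, for each $i$, it is nontrivial on the
fibres of $p_i$.

\begin{pro}\label{mult}
Let $\alpha,\beta\in\Pic^0(A)$. The multiplication
\[
H^0(K_S\otimes\alpha)\otimes H^0(K_S^k\otimes\beta)\longrightarrow
H^0(K_S^{k+1}\otimes\alpha\beta)
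\]
is surjective for $k\geq2$. It is surjective for $k=1$ if $\alpha\beta$ is nondegenerate.
\end{pro}

\begin{proof}
Put $\delta=\alpha\beta$. We show that the image contains each summand of the target in
the decomposition \eqref{dec}. These are indexed by the subsets $I$ with
$|I|\equiv k+1\pmod 2$.

\smallskip
{\it Case 1: $I\neq\emptyset$.} Choose $i\in I$ and set $J=I\setminus\{i\}$. We multiply
the summands
\begin{equation}\label{two}
H^0(L_i\alpha)\,u_i\theta\qquad\text{and}\qquad H^0(N^kM_J^{-1}\beta)\,u_J\theta^k .
\end{equation}
If $k\geq2$, all the entries of the type of $N^kM_J^{-1}\beta$ are $\geq d$. If $k=1$, then
$|J|=1$ and the entries are $0,d,d$ in some order. By Lemma \ref{multA} the products span
$H^0(N^{k+1}M_I^{-1}\delta)\,u_I\theta^{k+1}$.

\smallskip
{\it Case 2: $I=\emptyset$.} Now $k$ is odd. Put $\Lambda=N^{k+1}\delta$ and use
\eqref{two} with $J=\{i\}$. Lemma \ref{multA} applies again. Since $u_i^2=f_i$, the products
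span $f_iH^0(\Lambda(-D_i))\,\theta^{k+1}$. It remains to prove
\begin{equation}\label{ideal}
H^0(\Lambda)=\sum_{i=1}^3f_iH^0(\Lambda(-D_i)).
\end{equation}
By \eqref{empty}, the Koszul complex of $(f_1,f_2,f_3)$ is exact. Tensored with $\Lambda$,
it reads
\begin{equation}\label{kos}
0\to N^{k-1}\delta\to\bigoplus_iN^{k-1}M_i^2\delta\to\bigoplus_i\Lambda(-D_i)\to\Lambda
\to0 .
\end{equation}
So \eqref{ideal} holds provided that
\[
H^2(N^{k-1}\delta)=0\quad\text{and}\quad H^1(N^{k-1}M_i^2\delta)=0\quad(i=1,2,3).
\]
For $k\geq3$ these bundles are ample. Let $k=1$ and let $\delta$ be nondegenerate. Then
$\delta$ is nontrivial, so $H^2(\delta)=0$. The bundle $M_i^2\delta$ is nontrivial of
degree $0$ on every fibre of $p_i$. All its direct images under $p_i$ therefore vanish, and
so does its cohomology.
\end{proof}

\begin{rem}
The twist is needed. For $k=1$ and $\alpha=\beta=\OO_A$, the $\Gamma$-invariant part of the
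image lies in the right-hand side of \eqref{ideal}. We have
$H^1(\Lambda(-D_i))=H^2(M_i^2)=0$, so \eqref{kos} shows that the cokernel surjects onto
$H^2(\OO_A)=\CC$. Thus $K_S$ is not quadratically normal.
\end{rem}

\section{Proofs of Theorems \ref{main} and \ref{gen}}

\subsection{Twisted products}

Write $R(Y)=\bigoplus_kR_k(Y)$, with $R_k(Y)=H^0(kK_Y)$, for the canonical ring of a
projective manifold $Y$. If $K_Y$ is ample and $R(Y)$ is generated in degree $1$, then $Y$
satisfies $(i)$ and $(iv)$ in \eqref{cond}.

Let $Z$ be a projective manifold, $\eta$ a line bundle of order $r$ on it, and $Z'\to Z$
the corresponding \'etale $\ZZ/r$-cover. Suppose that $\ZZ/r$ acts on $Y$. The diagonal
action on $Z'\times Y$ is free, and we denote the quotient by $Z\times^\eta Y$. By the
K\"unneth formula,
\begin{equation}\label{ring}
R_k(Z\times^\eta Y)=\bigoplus_{a\in\ZZ/r}H^0(K_Z^k\otimes\eta^a)\otimes R_{k,a}(Y).
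\end{equation}
Here $R_{k,a}(Y)\subset R_k(Y)$ is the eigenspace whose character is inverse to that of the
summand $\eta^a$ in the direct image of $\OO_{Z'}$.

\begin{lem}\label{twist}
Assume that $R(Y)$ is generated in degree $1$, and that
\begin{equation}\label{mu}
H^0(K_Z\otimes\eta^a)\otimes H^0(K_Z^k\otimes\eta^b)\longrightarrow
H^0(K_Z^{k+1}\otimes\eta^{a+b})
\end{equation}
is surjective whenever $k\geq1$ and $R_{k+1,a+b}(Y)\neq0$. Then $R(Z\times^\eta Y)$ is
generated in degree $1$.
\end{lem}

\begin{proof}
By hypothesis, the products of the summands of \eqref{ring} with indices $(1,a)$ and
$(k,b)$ span $H^0(K_Z^{k+1}\otimes\eta^{a+b})\otimes R_{1,a}(Y)R_{k,b}(Y)$. Now use
$R_{k+1,c}(Y)=\sum_{a+b=c}R_{1,a}(Y)R_{k,b}(Y)$.
\end{proof}

\subsection{Bundles of Klein quartics}

Let $Q\subset\PP^2$ be the curve $x^3y+y^3z+z^3x=0$ and $\zeta=e^{2\pi\sqrt{-1}/7}$. The
automorphisms
\[
\gamma(x:y:z)=(\zeta^4x:\zeta^2y:\zeta z),\qquad \rho(x:y:z)=(z:x:y)
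\]
of $Q$ satisfy
\begin{equation}\label{rel}
\gamma^7=\rho^3=1,\qquad\rho\gamma\rho^{-1}=\gamma^2 .
\end{equation}
The ring $R(Q)$ is the homogeneous coordinate ring of $Q$, so it is generated in degree $1$.
The automorphism $\gamma$ has three fixed points, and $Q/\langle\gamma\rangle=\PP^1$ by the
Hurwitz formula. An invariant quadratic differential descends to a quadratic differential
on $\PP^1$ with at most three simple poles, and this must be zero. Hence, for the action of
$\langle\gamma\rangle=\ZZ/7$,
\begin{equation}\label{klein}
R_{1,0}(Q)=R_{2,0}(Q)=0 .
\end{equation}

Let $E'\to E$ be an isogeny whose kernel is generated by a point $w$ of order $7$. Set
\[
\mathcal A=(E')^3\big/\{(a_1w,a_2w,a_3w)\mid a_1+2a_2+4a_3\equiv0\ (\mathrm{mod}\ 7)\}.
\]
Then $\mathcal A\to E^3$ is a cyclic isogeny of degree $7$. We denote a generator of its
group of deck transformations again by $\gamma$. The isogeny corresponds to the line bundle
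\[
\eta=\lambda\boxtimes\lambda^2\boxtimes\lambda^4,
\]
where $\lambda\in\Pic^0(E)$ has order $7$ and defines $E'$. The fibres of $p_1,p_2,p_3$ in
$A_t$ are copies of $E$ embedded antidiagonally, up to translation, in the remaining two
factors. On them $\eta$ restricts to $\lambda^{2-4}$, $\lambda^{1-4}$, $\lambda^{1-2}$
respectively. Consequently
\begin{equation}\label{nondeg}
\eta^c|_{A_t}\ \text{ is nondegenerate for all } c\not\equiv0\pmod7 .
\end{equation}
By \eqref{piO}, the pull-back of $\eta$ to $S_t$ still has order $7$. The associated cover
is $S'_t=S_t\times_{E^3}\mathcal A$.

For $\mathbf t=(t_1,\dots,t_m)\in T^m$ put
\[
Y_{\mathbf t}=(S_{t_1}\times\dots\times S_{t_m})\times^{\eta\boxtimes\dots\boxtimes\eta}Q .
\]
These manifolds have dimension $2m+1$ and form a smooth projective family over $T^m$.

\begin{pro}\label{Y}
The ring $R(Y_{\mathbf t})$ is generated in degree $1$, and
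$H^1(Y_{\mathbf t},\CC)=\bigoplus_{s=1}^mH^1(A_{t_s},\CC)$.
\end{pro}

\begin{proof}
We apply Lemma \ref{twist}. The map \eqref{mu} is the tensor product of the corresponding
maps for the surfaces $S_{t_s}$. These are onto for $k\geq2$ by Proposition \ref{mult}. For
$k=1$, by \eqref{klein}, we only have to consider $a+b\not\equiv0$. Then they are onto by
\eqref{nondeg} and the same proposition. The second assertion follows from
Proposition \ref{surf}, 2), since $Q/\langle\gamma\rangle=\PP^1$.
\end{proof}

\subsection{Removing the irregularity}

In this subsection the three pairs $(M_i,f_i)$ on $E$ are taken equal. The permutation
$\rho(x_1,x_2,x_3)=(x_3,x_1,x_2)$ then acts on every $S_t$. Since
\[
a_3+2a_1+4a_2\equiv2(a_1+2a_2+4a_3)\pmod7,
\]
it also acts on $\mathcal A$, hence on $S'_t$, and the relations \eqref{rel} hold there.
The manifold $Y_{\mathbf t}$ is the quotient of
$S'_{t_1}\times\dots\times S'_{t_m}\times Q$ by the group of elements
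$(\gamma^{c_1},\dots,\gamma^{c_m},\gamma^{c_1+\dots+c_m})$. By \eqref{rel}, this group is
normalized by $(\rho,\dots,\rho,\rho)$. We obtain a fibrewise action of $\ZZ/3$ on the
family $\{Y_{\mathbf t}\}$.

The space $H^0(\Omega^1_{A_t})$ is spanned by $dx_1,dx_2,dx_3$ with the relation
$\sum dx_i=0$, so it has no $\rho$-invariants. By Proposition \ref{Y},
\begin{equation}\label{noinv}
H^1(Y_{\mathbf t},\CC)^{\ZZ/3}=0 .
\end{equation}
We make the action free by means of an auxiliary factor.

\begin{lem}\label{aux}
For every $e\geq2$ there is a projective manifold $Z$ of dimension $e$, with $K_Z$ ample,
$q(Z)=0$ and no rational curves, and a line bundle $\tau$ of order $3$ on it, such that
\[
H^0(K_Z\otimes\tau^a)\otimes H^0(K_Z^k\otimes\tau^b)\longrightarrow
H^0(K_Z^{k+1}\otimes\tau^{a+b})
\]
is surjective for all $a,b$ and all $k\geq1$.
\end{lem}

\begin{proof}
We start from a known surface isogenous to a product, see \cite{BC2}. Let $v,v'$ be a basis
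of $(\ZZ/3)^2$. Take two $(\ZZ/3)^2$-covers of $\PP^1$ with local monodromies
$(v,-v,v',-v')$ and $(v+v',-v-v',v-v',v'-v)$. Both curves have genus $4$, and the diagonal
action on their product is free. Let $W$ be the product of $e$ copies of the quotient
surface. Then $K_W$ is ample, $q(W)=0$, $W$ has no rational curves, and it carries a line
bundle $\tau$ of order $3$.

Let $H$ be very ample on $W$ and let $Z$ be a smooth complete intersection of $e$ members
of $|H^s|$. By the Lefschetz theorem $\pi_1(Z)=\pi_1(W)$, so $q(Z)=0$ and $\tau|_Z$ has
order $3$. We have $K_Z=L|_Z$ for $L=K_W\otimes H^{es}$.

Fujita's vanishing theorem (\cite{La}, Theorem 1.4.35), applied to the ideal sheaf
$\mathcal I$ of the diagonal in $W\times W$, gives an $s_0$ such that
$H^1(\mathcal I\otimes(H\boxtimes H)^{s_0}\otimes P)=0$ for every nef line bundle $P$. Take
$s\geq s_0$. Then
\[
H^0(W,L\tau^a)\otimes H^0(W,L^k\tau^b)\longrightarrow H^0(W,L^{k+1}\tau^{a+b})
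\]
is onto for all $k\geq1$. For $0\leq c\leq e$, the bundle $L^{k+1}\tau^{a+b}H^{-cs}$ is the
product of $K_W$ with an ample bundle, so it has no higher cohomology by Kodaira vanishing.
The Koszul resolution of $\OO_Z$ now shows that $H^0(W,L^{k+1}\tau^{a+b})$ surjects onto
$H^0(Z,K_Z^{k+1}\otimes\tau^{a+b})$. The lemma follows.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
For $\mathbf t\in T^m$ define
\[
X_{\mathbf t}=
\begin{cases}
Y_{\mathbf t}& \text{if } n=2m+1,\\
Y_{\mathbf t}\times Q& \text{if } n=2m+2,\\
Z\times^\tau Y_{\mathbf t}& \text{if } n\geq2m+3,
\end{cases}
\]
where $(Z,\tau)$ is given by Lemma \ref{aux} with $e=n-2m-1$. In each case there is a finite
\'etale map of families over $T^m$
\begin{equation}\label{cover}
S'_{t_1}\times\dots\times S'_{t_m}\times U\longrightarrow X_{\mathbf t},
\end{equation}
where $U$ is a fixed manifold ($Q$, $Q\times Q$ or $Q\times Z'$) with ample canonical
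bundle and no rational curves. By Proposition \ref{surf}, $K_{X_{\mathbf t}}$ is ample and
$(iii)$ holds. The ring $R(X_{\mathbf t})$ is generated in degree $1$: this is
Proposition \ref{Y} in the first case, it follows by the K\"unneth formula in the second,
and by Lemmas \ref{twist} and \ref{aux} in the third. This gives $(i)$ and $(iv)$. In the
third case \eqref{noinv} yields
\[
H^1(X_{\mathbf t},\CC)=H^1(Z,\CC)\oplus H^1(Y_{\mathbf t},\CC)^{\ZZ/3}=0,
\]
which is $(ii)$.

The family on the left of \eqref{cover} has constant periods by Proposition \ref{const}.
Pull-back embeds $H^k(X_{\mathbf t},\QQ)$ in its cohomology as a subvariation of Hodge
structure. Hence $\{X_{\mathbf t}\}$ has constant periods.

For a finite \'etale map of families, pull-back is injective on $H^1(\Theta)$ and takes
Kodaira--Spencer classes to Kodaira--Spencer classes. So one of the two families is
effective if and only if the other is. By Proposition \ref{KS}, 1), the family $\{S'_t\}$ is
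effective. Then so is the product family in \eqref{cover}, and hence so is
$\{X_{\mathbf t}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
We take the surface $S=S_t$ and the threefold $X=S\times^\eta Q$. We have
$K_X^3=3\cdot24d^2\cdot4=288d^2$. By \eqref{dec}, $h^0(K_S\otimes\eta^a)=3d^2$ for
$a\not\equiv0$, so \eqref{ring} and \eqref{klein} give $p_g(X)=9d^2$. Neither $S'$ nor $Q$
has a nonzero vector field, so
\[
H^1(\Theta_X)=H^1(\Theta_{S'})^{\ZZ/7}\oplus H^1(\Theta_Q)^{\ZZ/7}=H^1(\Theta_S),
\]
the second summand being dual to $R_{2,0}(Q)=0$.

Let $(E,B_1,B_2,B_3)$ vary in a small smooth local family. The square roots $M_i$ and the
isogeny $E'\to E$ extend over it. By Proposition \ref{KS}, 2), the resulting deformations
of $S$ and of $X$ have surjective Kodaira--Spencer maps. Hence both Kuranishi spaces are
smooth of dimension $6d-1$, and every small deformation arises from the same construction
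with other data. Propositions \ref{const} and \ref{KS} hold for arbitrary data. So, as in
the preceding proof, varying $t$ gives the required one-parameter family.
\end{proof}

\section{Proof of Theorem \ref{va}}

The assertion on surfaces follows from Propositions \ref{surf}, \ref{const} and \ref{KS}.
For $n\geq3$ we take a free quotient of the product of $S_t$ with a power of a curve.

Say that a vector bundle {\it separates} a finite subscheme if its global sections surject
onto its sections over that subscheme. It is {\it $r$-separating} if it separates all
subschemes of length $\leq r$. If $\VV$ is $2$-separating, then $\OO_{\PP(\VV)}(1)$ is very
ample.

\begin{lem}\label{sep}
Let $\VV$ be $r$-separating on $U$ and let $\VV'$ be $r'$-separating on $U'$. Let
$\Delta\subset U\times U'$ have length $\leq r$, and assume that its fibres over $U$ have
length $\leq r'$. Then $\VV\boxtimes\VV'$ separates $\Delta$. In particular, a box product
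of $r$-separating bundles is $r$-separating.
\end{lem}

\begin{proof}
The scheme-theoretic image $\Delta_1\subset U$ of $\Delta$ has length $\leq r$, so $\VV$
separates it. The map
$H^0(\VV|_{\Delta_1})\otimes H^0(\VV')\to H^0\big((\VV\boxtimes\VV')|_\Delta\big)$ is
$\OO_{\Delta_1}$-linear. It is onto modulo each maximal ideal, by the assumption on the
fibres. So it is onto by Nakayama's lemma.
\end{proof}

Take $d\geq50$ and a point $\epsilon\in E$ of order $2$. Choose the three pairs $(M_i,f_i)$
equal, and pulled back from $E/\langle\epsilon\rangle$. Translation by $\epsilon$ then lifts
to an involution of $C_i$ commuting with $\iota_i$. Hence the group
\[
G=\{(\epsilon_1,\epsilon_2,\epsilon_3)\in\langle\epsilon\rangle^3\mid
\epsilon_1+\epsilon_2+\epsilon_3=0\}\rtimes\mathfrak S_3\cong\mathfrak S_4
\]
acts compatibly on $S_t$ and $A_t$, and it normalizes $\Gamma$. The stabilizer $G_a$ of a
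point $a\in A_t$ contains no nonzero translation, so $|G_a|\leq6$. The square of a
$4$-cycle is a nonzero translation. So the subgroup generated by a $4$-cycle acts freely on
$A_t$.

The $4$-cycles generate $G$. For large $b$, let $\Sigma\to\PP^1$ be a connected $G$-cover
with local monodromies $g_1,g_1^{-1},\dots,g_b,g_b^{-1}$, all of them $4$-cycles.

\begin{lem}\label{gon}
For $b$ sufficiently large, $K_\Sigma$ is $12$-separating.
\end{lem}

\begin{proof}
By Serre duality, we must exclude a nonconstant function $h$ of degree $\leq12$ on $\Sigma$.
Together with $\CC(\Sigma/G)$, such a function generates the field $\CC(\Sigma/H)$ for a
subgroup $H$, and $H\neq G$ since $\deg h<24$. The curve $\Sigma/H$ is birational to a
curve of bidegree at most $(24,12)$ in $\PP^1\times\PP^1$, so its genus is at most
$23\cdot11$. The $4$-cycles form one conjugacy class and generate $G$, so each of them acts
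nontrivially on $G/H$. Thus $\Sigma/H\to\PP^1$ has $2b$ branch points and degree at most
$24$. For large $b$ this contradicts the Hurwitz formula.
\end{proof}

Put $U=\Sigma^{n-2}$ with the diagonal action of $G$. The stabilizer of a point of $U$ lies
in a subgroup generated by a $4$-cycle. So $G$ acts freely on $A_t\times U$, and hence on
$S_t\times U$. Define
\[
X_t=(S_t\times U)/G,\qquad \overline X_t=(A_t\times U)/G .
\]
As in the proof of Theorem \ref{main}, the family $\{X_t\}_{t\in T}$ is effective, has
constant periods, and its fibres satisfy $(iii)$. They satisfy $(ii)$, because
$H^1(A_t,\CC)^G=0$ and $\Sigma/G=\PP^1$.

It remains to prove $(i)$. The summand $\LL\subset\pi_*K_{S_t}$ is $G$-invariant, so
$\LL\boxtimes K_U$ descends to a vector bundle $\VV$ on $\overline X_t$. The embedding of
Proposition \ref{surf} descends to a closed embedding $X_t\hookrightarrow\PP(\VV)$, under
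which $\OO(1)$ restricts to $K_{X_t}$. So it suffices to show that $\VV$ is $2$-separating.

Let $\overline\Delta\subset\overline X_t$ have length $\leq2$, and let
$\Delta\subset A_t\times U$ be its preimage, of length $\leq48$. The map
$\{a\}\times U\to\overline X_t$ is an \'etale cover of degree $|G_a|\leq6$ followed by a
closed embedding. Hence the fibres of $\Delta$ over $A_t$ have length $\leq12$. A line
bundle of degree $d\geq50$ on $E$ is $48$-separating. By Lemmas \ref{sep} and \ref{gon},
$\LL$ is then $48$-separating, $K_U$ is $12$-separating, and $\LL\boxtimes K_U$ separates
$\Delta$. Taking $G$-invariants, we see that $\VV$ separates $\overline\Delta$. This
completes the proof of Theorem \ref{va}. \qed

\end{document}
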